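\documentclass[11pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}

\title{A short proof of compactness for higher order\\ critical elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the compactness theorem of Niu, Tang and Zhou for higher order critical equations whose potentials are nonnegative with non-degenerate zeros. We linearize around a single bubble. By convexity the rest of the solution acts as a nonnegative source, and one $L^1$ estimate replaces the theory of isolated simple blow up points. The same estimate yields their Laplacian vanishing theorem in a stronger form.
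\end{abstract}

\noindent{\bf Key words:} Polyharmonic equations, Critical exponent, A priori estimates.

\noindent{\bf Mathematics Subject Classification (2020)}\quad 35B44, 35B45, 35J61, 45G05

\section{Introduction}

We are concerned with a priori bounds for nonnegative solutions of
\begin{equation}\label{eq:diff}
(-\Delta)^{\sigma}u-a(x)u=u^{p}\quad\text{in } B_3\subset\R^n,\qquad p=\frac{n+2\sigma}{n-2\sigma},
\end{equation}
where $1\le\sigma<n/2$ and $a\ge0$. For $a\equiv0$ the standard bubbles form an unbounded family of solutions, so any bound has to come from the potential.

For the fractional equation with $0<\sigma<1$, Niu-Peng-Xiong \cite{NPX} showed that it is enough for the zeros of $a$ to be non-degenerate. Niu-Tang-Zhou \cite{NTZ} treated integers $\sigma\ge1$, and Qiang-Tang-Zhang-Zhou \cite{QTZZ} recently studied the problem on the Heisenberg group. For the polyharmonic Dirichlet problem, Carletti-Premoselli \cite{CP} proved bounds that allow changes of sign but assume bounded energy. Our aim is a simple proof of the following theorem of \cite{NTZ}.

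\begin{theorem}\label{thm:1}
Let $\sigma\ge1$ be an integer, $n\ge4\sigma$ and $0\le a\in C^4(B_3)$. Let $0\le u\in C^{2\sigma}(B_3)$ solve \eqref{eq:diff} and satisfy
\begin{equation}\label{eq:sign}
(-\Delta)^ku\ge0\quad\text{in } B_3,\qquad 1\le k\le\sigma-1.
\end{equation}
Assume one of the following conditions:
\begin{enumerate}[(i)]
\item $a>0$ in $B_2$;
\item $n\ge4\sigma+2$, and $\Delta a>0$ at every zero of $a$ in $B_2$.
\end{enumerate}
Then $\|u\|_{C^{2\sigma}(B_1)}\le C$. The constant depends only on $n$, $\sigma$, an upper bound for $\|a\|_{C^4(B_3)}$, and a lower bound for the positive number
\[
\delta=\min_{\overline B_{5/4}}a\ \text{ in case (i)},\qquad
\delta=\min_{\overline B_{5/4}}\max\{a,\Delta a\}\ \text{ in case (ii)}.
\]
\end{theorem}

In case (ii), the statement in \cite{NTZ} has $\inf_{\{a=0\}\cap B_2}\Delta a$ in place of $\delta$. That number does not see the points where $a$ is small but positive, and with it the statement is false; see Remark \ref{rem:example}. The proof in \cite[Proposition 6.2]{NTZ} also uses a lower bound for $\Delta a$ on a set $\{a<d\}$.

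As in \cite{JLX,NTZ}, we pass to integral equations. For real $1\le\sigma<n/2$ consider
\begin{equation}\label{eq:int}
u(x)=\int_{B_3}\frac{a(y)u(y)+u(y)^p}{|x-y|^{n-2\sigma}}\ud y+h(x),\qquad 0\le u\in C(B_3),
\end{equation}
where $h$ is $C^1$ in $B_{3/2}$ and, for some constant $A$,
\begin{equation}\label{eq:h}
h\ge0,\qquad|\nabla h|\le Ah\quad\text{in } B_{3/2}.
\end{equation}
The standing assumption on $h$ in \cite{NTZ} is a Harnack inequality together with estimates of three derivatives. It implies \eqref{eq:h}.

\begin{theorem}\label{thm:2}
Let $1\le\sigma<n/2$, and let $u$ solve \eqref{eq:int} with $h$ as in \eqref{eq:h}. Suppose that $0\le a\in C^4(B_3)$ and that $\Delta a>0$ at every zero of $a$ in $B_2$, if there are any. Then
\[
\|u\|_{L^\infty(B_{5/4})}+\|u-h\|_{C^{2\sigma}(B_1)}\le C,
\]
where $C$ depends only on $n$, $\sigma$, $A$, $\|a\|_{C^4(B_3)}$ and $\delta=\min_{\overline B_{5/4}}\max\{a,\Delta a\}$.
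\end{theorem}

This is \cite[Theorem 1.2]{NTZ} without its restrictions on the dimension, and with the same change to $\delta$ as above. The conclusion shows that a $C^{2\sigma}$ bound for $u$ is equivalent to one for $h$. The assumption of \cite{NTZ} supplies the latter when $2\sigma\le3$; for larger $\sigma$ it has to be added.

We also obtain the vanishing theorem of \cite{NTZ}, which is a counterpart of the Weyl vanishing property for the Yamabe equation.

\begin{theorem}\label{thm:3}
Let $1\le\sigma<n/2$, and let $u_i$ solve \eqref{eq:int} with data $a_i\ge0$ and $h_i$, where \eqref{eq:h} holds with a fixed $A$. Suppose that $\|a_i\|_{C^4(B_3)}\le A_0$, that $a_i\to a$ in $C^4(B_3)$, and that $\Delta a_i\ge0$ in $\{a_i<d\}\cap B_2$ for a fixed $d>0$. If $x_i\to\bar x\in B_1$ and $u_i(x_i)\to\infty$, then $a\equiv0$ in $B_{3/2}$.

If moreover $n\ge4\sigma+2$, there are points $z_i\to\bar x$ with $u_i(z_i)\to\infty$ such that, for large $i$,
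\begin{equation}\label{eq:rate}
a_i(z_i)u_i(z_i)^{\frac4{n-2\sigma}}+\Delta a_i(z_i)\le C u_i(z_i)^{-\frac4{n-2\sigma}},\qquad C=C(n,\sigma,A_0).
\end{equation}
When $u_i\le Ku_i(x_i)$ in $B_{\bar d}(x_i)$ for fixed $K,\bar d>0$, one can take $z_i=x_i$, with $C$ depending also on $K$.
\end{theorem}

In \cite[Theorem 1.3]{NTZ} the conclusion is $a(\bar x)=\Delta a(\bar x)=0$, together with \eqref{eq:rate} for $n>4\sigma+4$ and weaker rates for $4\sigma+2\le n\le4\sigma+4$.

The proof in \cite{NTZ} follows the scheme of Schoen \cite{Sch} and Li \cite{Li95}. It establishes sharp pointwise bounds and expansions at isolated simple blow up points, shows that isolated points are simple, and then separates the bubbles. We need none of these steps. Let $v$ be a rescaled solution that is close to a bubble $U$ on compact sets. The remainder $v^p-U^p-pU^{p-1}(v-U)$ is nonnegative by convexity, and it is negligible on compact sets. The generator $Z$ of dilations, with a suitable sign, is comparable to $U$ outside a ball. When the linearized equation is tested against $Z$, the remainder, the potential and $h$ therefore all contribute with the same sign. Other bubbles are part of the remainder, so we never have to locate them.

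The tools are classical. The point selection is Schoen's. Fixing the bubble by orthogonality conditions and testing against the kernel of the linearized operator go back to Bahri-Coron \cite{BC} and Rey \cite{Rey}; see also \cite{FG}. The resulting identity is a linearized form of the Pohozaev and Kazdan-Warner identities. Non-degeneracy is proved on the sphere as in \cite{BE,DPS}. For second order equations, a priori estimates have been derived from a single bubble by moving planes and spheres; see Chen-Lin \cite{CL} and Zhang \cite{Zh}. What we add is the use of the sign of the remainder together with an $L^1$ estimate. Apart from standard linear theory, we quote only the classification of entire solutions and the eigenvalues of the Riesz kernel on the sphere.

Section 2 reduces \eqref{eq:diff} to an integral equation. Section 3 extracts one bubble from a blowing up sequence, and Section 4 contains the main estimate. The three theorems are deduced in Section 5. Throughout,
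\[
\alpha=\frac{n-2\sigma}2,\qquad I\phi(x)=\int_{\R^n}\frac{\phi(y)}{|x-y|^{2\alpha}}\ud y,
\]
so that $\alpha p=\alpha+2\sigma=n-\alpha$. Integrals without a domain are over $\R^n$.

\section{A uniform integral representation}

Both \eqref{eq:diff} and \eqref{eq:int} lead to the equation
\begin{equation}\label{eq:model}
u(x)=\int_{B_3}\big(|x-y|^{-2\alpha}-\theta\big)f(y)\ud y+h(x)\quad\text{in } B_{3/2},\qquad f=au+u^p\in L^1(B_3),
\end{equation}
where $0\le u\in C(B_3)$, $h$ satisfies \eqref{eq:h}, and $\theta\ge0$ is a small constant. For \eqref{eq:int} we take $\theta=0$. For \eqref{eq:diff} we modify the Green representation of \cite[Proposition 2.1]{NTZ}. The radius there is chosen in terms of $u$; allowing $\theta>0$ removes this dependence.

\begin{proposition}\label{pro:rep}
Let $1\le\sigma<n/2$ be an integer and $a\ge0$, and let $0\le u\in C^{2\sigma}(B_3)$ satisfy \eqref{eq:diff} and \eqref{eq:sign}. There are $c_*,\Lambda,A>0$, depending only on $n$ and $\sigma$, such that for all $z\in\overline B_1$ and $0<\tau\le1/6$ the function $c_*^{1/(p-1)}\tau^\alpha u(z+\tau x)$ solves \eqref{eq:model} with potential $c_*\tau^{2\sigma}a(z+\tau x)$, with $\theta=\Lambda\tau^{2\alpha}/c_*$, and with some $h$ satisfying \eqref{eq:h}.
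\end{proposition}

\begin{proof}
We use the interior estimate
\begin{equation}\label{eq:interior}
|\phi(x)|+r|\nabla\phi(x)|\le Cr^{-n}\int_{B_r(x)}|\phi|\qquad\text{if }\Delta^\sigma\phi=0\text{ in }B_r(x).
\end{equation}
Let $\mathcal G$ be the Dirichlet Green operator of $-\Delta$ in $B_2$, let $G$ be the kernel of $\mathcal G^\sigma$, and let $c_*|x|^{-2\alpha}$ be the fundamental solution of $(-\Delta)^\sigma$. The kernel of $\mathcal G$ lies between $0$ and the Newtonian kernel, so $0\le G(x,y)\le c_*|x-y|^{-2\alpha}$. Thus $E(x,y)=G(x,y)-c_*|x-y|^{-2\alpha}$ is polyharmonic in $x$ and bounded in $L^1(B_2)$, uniformly in $y$. By \eqref{eq:interior}, $|E|+|\nabla_xE|\le\Lambda/2$ in $B_{3/2}\times B_2$ for some $\Lambda=\Lambda(n,\sigma)$.

Put $B=B_{3\tau}(z)\subset B_{3/2}$ and $f=au+u^p$. Let $P_k\ge0$ be the harmonic function in $B_2$ with boundary values $(-\Delta)^ku$. Green's formula $u=\mathcal G^\sigma f+\sum_{k=0}^{\sigma-1}\mathcal G^kP_k$ gives
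\[
u(x)=\int_B\big(c_*|x-y|^{-2\alpha}-\Lambda\big)f(y)\ud y+h_1(x)+h_2(x)\quad\text{in }B,
\]
where
\[
h_1=\mathcal G^\sigma(f\chi_{B_2\setminus B})+\sum_{k=0}^{\sigma-1}\mathcal G^kP_k,\qquad
h_2(x)=\int_B\big(E(x,y)+\Lambda\big)f(y)\ud y.
\]
The function $h_1$ is nonnegative, superharmonic, and polyharmonic in $B$. By \eqref{eq:interior} with $r=\tau$ and the mean value inequality, $\tau|\nabla h_1|\le Ch_1$ in $B_{3\tau/2}(z)$. Also $|\nabla h_2|\le h_2$, because $|\nabla_xE|\le E+\Lambda$. Rescaling $B$ to $B_3$ finishes the proof.
\end{proof}

\section{Analysis of blow up points}

In this section and the next, $u_i$ solves \eqref{eq:model} with data $a_i$, $h_i$, and $f_i=a_iu_i+u_i^p$. The constants $A$ and $0\le\theta\le\frac12\,5^{-2\alpha}$ are fixed, and the functions $0\le a_i\in C^2(B_3)$ converge uniformly to $a$ on $\overline B_{3/2}$. The restriction on $\theta$ makes the kernel in \eqref{eq:model} at least $\frac12|x-y|^{-2\alpha}$.

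\begin{definition}
A sequence $z_i\to\bar x\in\overline B_{5/4}$ is \emph{concentrating with bound $K$} if $r_i:=u_i(z_i)^{-1/\alpha}\to0$ and $u_i\le Ku_i(z_i)$ in $B_{R_ir_i}(z_i)$ for some $R_i\to\infty$.
\end{definition}

\begin{lemma}\label{lem:select}
If $x_i\to\bar x\in\overline B_{5/4}$ and $u_i(x_i)\to\infty$, there is a concentrating sequence $z_i\to\bar x$ with bound $2^\alpha$.
\end{lemma}

\begin{proof}
Let $d_i=u_i(x_i)^{-1/(2\alpha)}\to0$, let $z_i$ maximize $(d_i-|x-x_i|)^\alpha u_i(x)$ over $\overline B_{d_i}(x_i)$, and put $s_i=d_i-|z_i-x_i|$. Then $(s_i/r_i)^\alpha\ge u_i(x_i)^{1/2}\to\infty$, and $u_i\le2^\alpha u_i(z_i)$ in $B_{s_i/2}(z_i)$.
\end{proof}

Given centers $\xi_i\to\bar x\in\overline B_{5/4}$ and scales $\ep_i\to0$, write $x=\xi_i+\ep_iy$ and let $D_i$ be the ball $\{y:x\in B_{3/2}\}$. Define
\[
v_i(y)=\ep_i^\alpha u_i(x),\quad H_i(y)=\ep_i^\alpha h_i(x),\quad b_i(y)=\ep_i^{2\sigma}a_i(x)\qquad\text{for }y\in D_i,
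\]
and $F_i(y)=\ep_i^{\alpha p}f_i(x)$ for $x\in B_3$. \emph{All four functions are extended by zero to $\R^n$.} For large $i$ we have $B_{1/(5\ep_i)}\subset D_i\subset B_{3/\ep_i}$ and $\operatorname{supp}F_i\subset B_{5/\ep_i}$. Moreover $F_i\ge v_i^p+b_iv_i$, with equality in $D_i$, and
\begin{equation}\label{eq:scaled}
v_i=IF_i-\theta\ep_i^{2\alpha}\int F_i+H_i\ge\tfrac12IF_i+H_i,\qquad|\nabla H_i|\le A\ep_iH_i\qquad\text{in }D_i.
\end{equation}

Let $U(y)=c_0(1+|y|^2)^{-\alpha}$, where $c_0>0$ is such that $U=I(U^p)$. By the theorem of Chen-Li-Ou \cite{CLO} and Li \cite{Li04}, every positive continuous solution of $v=I(v^p)$ in $\R^n$ has the form $\lambda^{-\alpha}U((\cdot-y_0)/\lambda)$ with $\lambda>0$ and $y_0\in\R^n$. Set
\[
Z=Z_0=\frac{|y|^2-1}{|y|^2+1}\,U=-\frac{\alpha U+y\cdot\nabla U}\alpha,\qquad
Z_j=\frac{2y_j}{|y|^2+1}\,U=-\frac{\partial_jU}\alpha,\quad1\le j\le n.
\]
By parity, $Z_0,\dots,Z_n$ are orthogonal in $L^2(B_1)$.

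\begin{proposition}\label{pro:bubble}
Let $z_i$ be concentrating with bound $K$. Along a subsequence one can choose $\xi_i$ and $\ep_i$ with $C^{-1}r_i\le\ep_i\le Cr_i$ and $|\xi_i-z_i|\le Cr_i$, where $C=C(n,\sigma,K)$, such that $v_i\to U$ locally uniformly and
\begin{equation}\label{eq:orth}
\int_{B_1}(v_i-U)Z_j=0,\qquad0\le j\le n.
\end{equation}
\end{proposition}

\begin{proof}
We first rescale with center $z_i$ and scale $r_i$. Then $v_i(0)=1$, $v_i\le K$ in $B_{R_i}$, and $IF_i(0)\le2$ by \eqref{eq:scaled}. Fix $L>1$. For large $i$, the function
\[
q_i(y)=\int_{|y'|>L}\big(|y-y'|^{-2\alpha}-\theta r_i^{2\alpha}\big)F_i(y')\ud y'+H_i(y)
\]
is nonnegative in $B_{L/2}$, and there $|\nabla q_i|\le CL^{-1}IF_i(0)+AKr_i$. In $B_L$ we have $F_i=v_i^p+o(1)$, so $v_i-q_i=I(v_i^p\chi_{B_L})+o(1)$ in $C^1(B_{L/2})$; note that $2\sigma>1$. In particular the $v_i$ are locally uniformly Lipschitz, and a subsequence converges locally uniformly to some $v$ with $0\le v\le K$ and $v(0)=1$.

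The function $v-I(v^p\chi_{B_L})$ is nonnegative and has Lipschitz constant at most $C/L$ in $B_{L/2}$. Letting $L\to\infty$, we get $v=I(v^p)+c$ with a constant $c\ge0$. If $c>0$, then $v\ge c$ and $I(v^p)=\infty$. So $c=0$, $v>0$, and $v=\lambda^{-\alpha}U((\cdot-y_0)/\lambda)$. Since $v(0)=1$ and $v\le K$, the numbers $\lambda$, $\lambda^{-1}$ and $|y_0|$ are bounded in terms of $n,\sigma,K$.

Now $V_i:=\lambda^\alpha v_i(y_0+\lambda\,\cdot)\to U$ locally uniformly. The continuous maps
\[
(t,\eta)\longmapsto\Big(\int_{B_1}\big(t^\alpha V_i(\eta+ty)-U(y)\big)Z_j(y)\ud y\Big)_{0\le j\le n}
\]
converge uniformly near $(1,0)\in\R\times\R^n$ to a smooth map. The limit vanishes at $(1,0)$, and its differential there is the invertible diagonal matrix $(-\alpha\int_{B_1}Z_jZ_l)$. By Brouwer degree the maps have zeros $(t_i,\eta_i)\to(1,0)$. Take $\xi_i=z_i+r_i(y_0+\lambda\eta_i)$ and $\ep_i=r_i\lambda t_i$.
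\end{proof}

\section{Estimate of the potentials}

We work in the space $X=L^1(\R^n,U^p\ud y)$, with
\[
\|w\|=\int U^p|w|,\qquad Tw=I(pU^{p-1}w).
\]
Constant functions belong to $X$. Since $I(U^p)=U$, Fubini's theorem gives
\begin{equation}\label{eq:L1}
\|I\phi\|\le\int U|\phi|.
\end{equation}

\begin{lemma}\label{lem:linear}
We have $TZ=Z$ and $p\int U^{p-1}Z=\int U^p$. If $w\in X$ and $\int_{B_1}wZ_j=0$ for $0\le j\le n$, then $\|w\|\le C(n,\sigma)\|w-Tw\|$.
\end{lemma}

\begin{proof}
Let $S:\R^n\to\mathbb S^n$ be the inverse stereographic projection and $J=2/(1+|y|^2)$. Its Jacobian is $J^n$, and $|S(y)-S(y')|^2=J(y)J(y')|y-y'|^2$. Hence the substitution $w=U\,(\psi\circ S)$ identifies $X$ with $L^1(\mathbb S^n)$, and $T$ with a multiple of the operator with kernel $|\omega-\omega'|^{-2\alpha}$. This operator is compact, being the norm limit of the operators with the continuous kernels $\min\{m,|\omega-\omega'|^{-2\alpha}\}$.

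By the Funk-Hecke formula (see \cite{Be,FL}), it acts on spherical harmonics of degree $\ell$ as multiplication by $c(n,\sigma)\Gamma(\ell+\alpha)/\Gamma(\ell+n-\alpha)$, which is strictly decreasing in $\ell$. As $TU=pU$, the eigenvalue of $T$ is $p$ for $\ell=0$, and so it is $p\alpha/(n-\alpha)=1$ for $\ell=1$. Thus $\ker(1-T)$ corresponds to the harmonics of degree one; that is, it is spanned by $Z_0,\dots,Z_n$. So $1-T$ is injective on the closed subspace defined by the orthogonality conditions. Since $T$ is compact, $1-T$ is bounded below there.

Finally, $-\alpha p\int U^{p-1}Z=\int(\alpha pU^p+y\cdot\nabla U^p)=(\alpha p-n)\int U^p=-\alpha\int U^p$.
\end{proof}

\begin{lemma}\label{lem:sign}
There are $R\ge2$ and $c_1\in(0,1)$, depending only on $n$ and $\sigma$, such that
\[
\int_{B_R}bUZ\ge c_1\int_{B_R}bU^2
\]
for every $b\in C^2(\overline B_R)$ with $\Delta b\ge0$. Equality holds for constant $b$.
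\end{lemma}

\begin{proof}
The inversion $y\mapsto y/|y|^2$ gives
\[
\int_{B_R\setminus B_{1/R}}UZ=\int_{B_R\setminus B_1}(1-|y|^{-4\sigma})UZ.
\]
This is positive and increasing in $R>1$, so $\int_{B_R}UZ>0$ for some $R\ge2$. Define $c_1$ by $\int_{B_R}UZ=c_1\int_{B_R}U^2$. It is an average of the radially increasing function $Z/U$, so $Z-c_1U$ changes sign from negative to positive at some radius $r_*\in(0,R)$. The spherical mean $\beta(r)$ of $b$ is nondecreasing. Therefore
\[
\int_{B_R}bU(Z-c_1U)=\int_{B_R}\big(\beta(|y|)-\beta(r_*)\big)U(Z-c_1U)\ge0.\qedhere
\]
\end{proof}

All three theorems rest on the next estimate.

\begin{proposition}\label{pro:main}
There is $\theta_0=\theta_0(n,\sigma)\in(0,\frac12\,5^{-2\alpha}]$ with the following property. Let $\theta\le\theta_0$, and let $z_i\to\bar x$ be concentrating with bound $K$. Suppose that $a(\bar x)>0$, or that $\Delta a_i\ge0$ in a fixed neighborhood of $\bar x$ for large $i$. Then, for large $i$,
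\begin{equation}\label{eq:main}
\int_{B_{3/2}}\frac{a_i(x)}{(r_i^2+|x-z_i|^2)^{n-2\sigma}}\ud x\le C(n,\sigma,K)\,(\theta+r_i^{2\sigma}).
\end{equation}
\end{proposition}

\begin{proof}
Since the constant will not depend on the sequence, it suffices to prove \eqref{eq:main} along a subsequence of any given subsequence. We rescale as in Proposition \ref{pro:bubble} and drop the index $i$. Below, $C$ depends only on $n$ and $\sigma$, and $o(1)\to0$ as $i\to\infty$.

\medskip\noindent{\bf Step 1.} \emph{The linearized equation.} On $\R^n$ define
\[
w=v-U,\qquad N=v^p-U^p-pU^{p-1}w,\qquad g=N+F-v^p,\qquad k=v-IF.
\]
By convexity $N\ge0$, and therefore $g\ge bv\ge0$. Since $F=U^p+pU^{p-1}w+g$,
\begin{equation}\label{eq:w}
w-Tw=Ig+k.
\end{equation}
Put
\[
\mu=\int Ug,\qquad\kappa=H(0)\ge0,\qquad e=\|k-\kappa\|.
\]
These are finite, because $v$ is bounded and $F$ is integrable for each $i$. By \eqref{eq:orth}, Lemma \ref{lem:linear} and \eqref{eq:L1},
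\begin{equation}\label{eq:wbound}
\|w\|\le C(\mu+\kappa+e).
\end{equation}
Multiply \eqref{eq:w} by $pU^{p-1}Z$ and integrate. As $|Z|\le U$, Fubini's theorem applies. Because $I(pU^{p-1}Z)=Z$, the left side gives zero, and we obtain
\begin{equation}\label{eq:test}
\int Zg+\kappa\int U^p=-p\int U^{p-1}Z\,(k-\kappa)\le pe.
\end{equation}

\medskip\noindent{\bf Step 2.} \emph{The sign of $\int Zg$.} Take $R$ and $c_1$ from Lemma \ref{lem:sign}. Outside $B_R$ we have $Z\ge\frac35U\ge\frac{c_1}2U$ and $g\ge0$. In $B_R$ we have $w\to0$ uniformly, so $0\le N\le Cw^2=o(1)|w|$ and $F-v^p=bv=(1+o(1))bU$. Hence
\[
\int\Big(Z-\frac{c_1}2U\Big)g\ge\int_{B_R}bU\Big(Z-\frac{c_1}2U\Big)-o(1)\int_{B_R}bU^2-o(1)\|w\|.
\]
In $B_R$, either $b$ is subharmonic, or $b=(1+o(1))\ep^{2\sigma}a(\bar x)$ with $a(\bar x)>0$. In both cases Lemma \ref{lem:sign} shows that the first term on the right is at least $(\frac{c_1}2-o(1))\int_{B_R}bU^2$. So $\int Zg\ge\frac{c_1}2\mu-o(1)\|w\|$. Inserting this in \eqref{eq:test} and using \eqref{eq:wbound}, we find for large $i$
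\begin{equation}\label{eq:mu}
\mu+\kappa\le Ce.
\end{equation}

\medskip\noindent{\bf Step 3.} \emph{The size of $e$.} Let $M=\int F$. By \eqref{eq:scaled},
\[
k-\kappa=(H-\kappa)-\theta\ep^{2\alpha}M\chi_D-(IF)\chi_{\R^n\setminus D}.
\]
The gradient bound in \eqref{eq:scaled} gives $\kappa\exp(-A\ep|y|)\le H\le\kappa\exp(A\ep|y|)$ in $D$, where $\ep|y|\le3$. Thus $\|H-\kappa\|=o(1)\kappa$ by dominated convergence. For the last term we use $U^p\le C|y|^{-n-2\sigma}$ and scaling:
\[
\int_{\R^n\setminus D}U^p\,IF=\int F\,I(U^p\chi_{\R^n\setminus D})
\le CM\sup_{\R^n}I\big(|y|^{-n-2\sigma}\chi_{\{|y|\ge1/(5\ep)\}}\big)=C\ep^nM.
\]
Since $n=2\sigma+2\alpha$, we have shown
\begin{equation}\label{eq:e}
e\le o(1)\kappa+C(\theta+\ep^{2\sigma})\ep^{2\alpha}M.
\end{equation}
By Young's inequality and $v^p\le F$, we have $F\le g+pU^{p-1}v\le g+\frac12F+CU^p$. On the support of $F$ we have $\ep^{2\alpha}\le CU$. Therefore
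\begin{equation}\label{eq:M}
\ep^{2\alpha}M\le C(\ep^{2\alpha}+\mu).
\end{equation}

\medskip\noindent{\bf Step 4.} \emph{Conclusion.} From \eqref{eq:mu}, \eqref{eq:e} and \eqref{eq:M} we get, for large $i$,
\[
\mu\le C_1(\theta+\ep^{2\sigma})(\ep^{2\alpha}+\mu),\qquad C_1=C_1(n,\sigma).
\]
Choose $\theta_0\le1/(4C_1)$. Then $\mu\le2C_1(\theta+\ep^{2\sigma})\ep^{2\alpha}$ for large $i$. On the other hand, \eqref{eq:scaled} gives $v\ge\frac12(1+|y|)^{-2\alpha}\int_{B_1}v^p\ge U/C$ in $D$. Thus
\[
C\mu\ge\int_DbU^2=c_0^2\,\ep^{2\alpha}\int_{B_{3/2}}\frac{a_i(x)}{(\ep^2+|x-\xi_i|^2)^{n-2\sigma}}\ud x.
\]
The bounds on $\ep_i$ and $\xi_i$ in Proposition \ref{pro:bubble} now give \eqref{eq:main}.
\end{proof}

\section{Proof of the main theorems}

\begin{proposition}\label{pro:bound}
Let $u$ solve \eqref{eq:model} with $0\le\theta\le\theta_0$, $a\ge0$ and $\|a\|_{C^4(B_3)}\le A_0$. Suppose that, for some $\delta>0$, either
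\begin{enumerate}[(a)]
\item $a\ge\delta$ in $\overline B_{5/4}$ and $n\ge4\sigma$, or
\item $\max\{a,\Delta a\}\ge\delta$ in $\overline B_{5/4}$, and $n\ge4\sigma+2$ or $\theta=0$.
\end{enumerate}
Then $u\le C(n,\sigma,\theta,A,A_0,\delta)$ in $B_{5/4}$.
\end{proposition}

\begin{proof}
Otherwise there are solutions $u_i$ with $u_i(x_i)\to\infty$ and $x_i\to\bar x\in\overline B_{5/4}$, whose potentials $a_i$ converge in $C^2(\overline B_{3/2})$ to a function $a\ge0$ satisfying (a) or (b). Either $a(\bar x)>0$, or $\Delta a_i>0$ in a fixed neighborhood of $\bar x$ for large $i$. Lemma \ref{lem:select}, Proposition \ref{pro:main} and Fatou's lemma yield
\begin{equation}\label{eq:fatou}
\int_{B_{3/2}}\frac{a(x)}{|x-\bar x|^{2n-4\sigma}}\ud x\le C\theta.
\end{equation}
The mean of $a$ over $\partial B_r(\bar x)$ is $a(\bar x)+\frac{r^2}{2n}\Delta a(\bar x)+o(r^2)$. For small $r$ it is at least $cr^m$ with $c>0$, where $m=0$ in case (a) and $m=2$ in case (b). So the left side of \eqref{eq:fatou} is at least a positive multiple of $\int_0^{r_0}r^{4\sigma+m-n-1}\ud r$ for some $r_0>0$. This is always positive, and it is infinite when $n\ge4\sigma+m$. In each case we have a contradiction.
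\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Fix $\tau=\tau(n,\sigma)\le1/6$ with $\Lambda\tau^{2\alpha}/c_*\le\theta_0$. For each $z\in\overline B_1$, the rescaled solution of Proposition \ref{pro:rep} satisfies the hypotheses of Proposition \ref{pro:bound}, with $c_*\tau^{2\sigma+2}\delta$ in place of $\delta$. Hence $u\le C$ in $B_{1+\tau}$. The interior $W^{2\sigma,q}$ and Schauder estimates for \eqref{eq:diff} give the bound in $C^{2\sigma}(B_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Proposition \ref{pro:bound} with $\theta=0$ gives $u\le C$ in $B_{5/4}$. Let $f=(au+u^p)\chi_{B_3}$. Then $\int f\le Cu(0)\le C$, and $f$, $h$, $\nabla h$ are bounded in $B_{5/4}$. Since $2\sigma>1$, the function $u=If+h$ has bounded gradient in $B_{9/8}$, and so does $f$. The Schauder estimate for Riesz potentials (see \cite{JLX}) bounds $u-h=If$ in $C^{2\sigma}(B_1)$.
\end{proof}

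\begin{proof}[Proof of Theorem \ref{thm:3}]
If $a(\bar x)=0$, then $a_i<d$, and hence $\Delta a_i\ge0$, in a fixed neighborhood of $\bar x$ for large $i$. So Proposition \ref{pro:main} applies, with $\theta=0$, to every concentrating sequence $z_i\to\bar x$. We take $z_i$ from Lemma \ref{lem:select}, or $z_i=x_i$ under the last hypothesis of the theorem. Then \eqref{eq:fatou} holds with $\theta=0$, so $a\equiv0$ in $B_{3/2}$.

Now let $n\ge4\sigma+2$, so that $n-2\sigma\ge4$. Restricting the integral in \eqref{eq:main} to $B_{r_i}(z_i)$ shows that the mean of $a_i$ over this ball is at most $Cr_i^{n-2\sigma}\le Cr_i^4$. By Taylor's formula this mean equals
\[
a_i(z_i)+\frac{r_i^2}{2(n+2)}\Delta a_i(z_i)+O(A_0r_i^4).
\]
Since $a_i(z_i)\ge0$, we obtain $r_i^{-2}a_i(z_i)+\Delta a_i(z_i)\le Cr_i^2$, which is \eqref{eq:rate}.
\end{proof}

\begin{remark}\label{rem:example}
In Theorem \ref{thm:1}(ii), $\delta$ cannot be replaced by $\inf_{\{a=0\}\cap B_2}\Delta a$. Let $\sigma=1$ and $n\ge6$. Take a smooth radial $a_0\ge0$ that vanishes exactly on $\overline B_1\cup\partial B_{3/2}$, with $\Delta a_0>0$ on $\partial B_{3/2}$. After multiplying $a_0$ by a small constant, the radial solution of $-\Delta\phi=a_0\phi$ that equals $|x|^{2-n}$ for $0<|x|\le1$ stays positive for $|x|\le3$.

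Let $W_\ep=c_n(\ep/(\ep^2+|x|^2))^\alpha$ solve $-\Delta W_\ep=W_\ep^p$. Let $\zeta\ge0$ be a radial cutoff that equals $1$ on $B_1$ and is supported in $B_{5/4}$. Put $a_\ep=a_0+t_\ep\zeta W_\ep^{p-1}$, where $t_\ep>0$ tends to zero so fast that $a_\ep\to a_0$ in $C^4$. The zero set of $a_\ep$ is $\partial B_{3/2}$, and there $\Delta a_\ep=\Delta a_0$.

The function $u_\ep=(1-t_\ep)^{1/(p-1)}W_\ep$ solves \eqref{eq:diff} in $B_1$ with potential $a_\ep$. Continue it as a radial solution. By continuous dependence for ordinary differential equations, $\ep^{-\alpha}u_\ep\to c_n\phi$ on $1\le|x|\le3$. So for small $\ep$ it is a positive solution in $B_3$, and $u_\ep(0)\to\infty$.
\end{remark}

\end{document}
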